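# Exact diffusion exponents for the phase of a slowly driven chaotic pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time growth of the moments of the phase of the harmonically driven undamped pendulum, for every amplitude above the static threshold and generic small frequency. For initial conditions uniform in a box around the rest position, all moments are ballistic on an open dense set of small frequencies. On a residual set we prove that strong anomalous diffusion occurs for other densities on the same box, and we find all the positive spectra of exponents that such densities can have. Both results follow from describing the motion as a chain of flights and showing that homoclinic tangencies are dense in the frequency.

---

Transport in a deterministic system is often summarised by the exponents in

$$\langle|x(t)|^q\rangle\sim t^{q\nu(q)} .\tag{1}$$

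Normal diffusion has $\nu\equiv1/2$, ballistic motion has $\nu\equiv1$, and diffusion is called strongly anomalous when $\nu$ depends on $q$ [1]. The exponents are known for Lévy walks [2] and, with sharp bounds, for maps modelled by Young towers [3]. For smooth mechanical systems with a mixed phase space they have mostly been estimated from finite simulations. Cagnetta, Gonnella, Mossa and Ruffo [4] did this for the driven pendulum and found strong anomalous diffusion. Here we treat the same equation, amplitude and box of initial conditions analytically, at small driving frequency, and obtain the exponents in the infinite-time limit.

## Chaotic pendulum

The equation is

$$\ddot\theta+\sin\theta=f(t),\qquad f(t)=\gamma\sin\omega t .\tag{2}$$

We follow $\theta$ on the real line and count time in cycles, $\tau=\omega t/2\pi$. The Poincaré map $P$ of one cycle is an analytic area-preserving map of the cylinder. Equation (2) is invariant under $(\theta,t)\mapsto(-\theta,-t)$ and $(\theta,t)\mapsto(-\theta,t+\pi/\omega)$. Throughout, we fix $\gamma>1$ and a box $B=\{|\theta|<\delta,\ |\dot\theta|<\delta\}$ of initial conditions at $t=0$.

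Early simulations reported normal or anomalous diffusion, depending on $\omega$ [5]. Ref. [4] took $\gamma=1.2$, $\delta=0.05$ and $\omega=0.1,\ 0.8$. Over $10^5$ cycles it found a superdiffusive and a ballistic branch of $q\nu(q)$, and it suggested that the same holds at all chaotic parameter values. Recent rigorous work on (2) gives computer-assisted proofs of rotational horseshoes [6,7]. Horseshoes have zero area, so these results do not determine the growth of moments.

Running islands dominate the moments of any ensemble that meets them (see [8] for the standard map), and small islands can hide in adiabatic chaos [9]. The difficulty is to prove that they enter a given box for a dense set of parameters. The closest precedent is Duarte's theorem on tangencies and islands of the standard map at large coupling [10]. For general area-preserving families, dense tangencies are known in certain intervals near a given tangency [11]. We prove their density among all small frequencies of (2), with control of the displacement along the tangent orbits.

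We use the averaging theorem, the inclination lemma, the Birkhoff–Smale theorem and Moser's normal form at an analytic saddle, together with three published results.

**(A)** [12] The map $P$ has invariant circles around the cylinder at arbitrarily large positive and negative velocities. Hence $B$ lies in a compact invariant annulus.

**(B)** [13] Suppose a smooth one-parameter family of area- and orientation-preserving maps unfolds a quadratic homoclinic tangency with nonzero speed. Then, arbitrarily near that parameter, there are open intervals on which the map has a KAM-stable elliptic periodic orbit. This orbit makes one round of a prescribed small neighbourhood of the saddle and the homoclinic orbit.

**(C)** [14] In a potential well of $\ddot\theta+g(\theta)=0$, the period increases with the energy if $5g''^2>3g'g'''$ wherever $g'>0$, and $gg''<0$ wherever $g'=0$.

## Phase diffusion properties

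For a probability density on $B$, put $m_q(\tau)=\langle|\theta(\tau)|^q\rangle$. Its *spectrum* is

$$\zeta(q)=q\nu(q)=\lim_{\tau\to\infty}\frac{\ln m_q(\tau)}{\ln\tau},\qquad q>0,$$

when these limits exist. There is $\omega_0=\omega_0(\gamma,\delta)>0$ for which the following statements hold.

**Theorem 1.** *For an open dense set of $\omega\in(0,\omega_0)$, the uniform density on $B$ satisfies*

$$\lim_{\tau\to\infty}m_q(\tau)/\tau^q=C_q\in(0,\infty)\qquad\text{for every }q>0 .$$

**Theorem 2.** *For a residual set of $\omega\in(0,\omega_0)$, a function $\zeta:(0,\infty)\to(0,\infty)$ is the spectrum of some probability density on $B$ if and only if it is convex and $\zeta(q)\le q$.*

A residual set contains a countable intersection of open dense sets, and is therefore dense. Theorem 2 proves that (2) has strongly anomalous, absolutely continuous ensembles. It includes the Lévy-walk spectrum $\max(q/\alpha,\,q+1-\alpha)$ with the values $\alpha=1.5$ and $1.7$ used in [4]. Theorem 1 shows that, generically, this is not the limiting spectrum of the uniform ensemble.

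Let $O$ be a fixed point of $P$ whose solution $\theta_O(t)$ is periodic on the real line. A homoclinic orbit has *winding* $w$ if it approaches $\theta_O$ in the past and $\theta_O+2\pi w$ in the future. Both theorems rest on the following result, proved in the next section.

**Proposition.** *Every frequency in $(0,\omega_0)$ has a neighbourhood $W$ on which such a point $O$ exists, is hyperbolic, and has these properties.*

1. *It has transverse homoclinic orbits $\Gamma_\pm$ of winding $\pm1$.*
2. *It has a transverse homoclinic orbit $\Gamma_B$ with a point in $B$.*
3. *For a dense set of $\omega\in W$ it has an orbit $\Gamma_T$ of quadratic homoclinic tangency, unfolded by $\omega$ with nonzero speed. The range of $\theta$ along $\Gamma_T$ is bounded by a constant depending only on $W$.*

We first turn tangencies into islands. Let $\Gamma$ be any transverse homoclinic orbit of $O$, and take a frequency as in part 3. Consider a short arc of the unstable manifold $W^u(O)$ through a point of $\Gamma$. By the inclination lemma, its iterates approach every compact arc of $W^u(O)$ in $C^2$, jointly in position and $\omega$.

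At a frequency as close as we wish there is therefore a quadratic tangency, unfolded with nonzero speed, whose orbit follows $\Gamma$ and then $\Gamma_T$. By (B), on a nearby open interval there is a stable periodic orbit that follows $\Gamma$ and $\Gamma_T$, resting near $O$ in between. Its winding per period is the sum of theirs. By stability, an open set of solutions stays within distance 1 of it for all time.

*Proof of Theorem 1.* Let $\Gamma$ follow $\Gamma_B$ and, if necessary, $\Gamma_+$, so that the total winding with $\Gamma_T$ is nonzero. For an open dense set of frequencies, an open subset of $B$ then has nonzero mean velocity. By (A) and Birkhoff's ergodic theorem, $\theta(\tau)/\tau$ converges almost everywhere on $B$ and is uniformly bounded for $\tau\ge1$. Dominated convergence gives

$$m_q(\tau)/\tau^q\to\big\langle|\lim\theta(\tau)/\tau|^q\big\rangle>0 .\qquad\square$$

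*Proof of Theorem 2.* Convexity is necessary by Hölder's inequality, and $\zeta(q)\le q$ is necessary by (A).

For the converse, shrink $W$ and apply the Birkhoff–Smale theorem. There is an integer $k_0$ such that, throughout $W$, transverse homoclinic orbits follow $\Gamma_B$ and then any finite string of slots of $k_0$ cycles. Each slot contains $\Gamma_+$, $\Gamma_-$ or a rest near $O$.

Given integers $1\le N\le n$, spread $N$ copies of $\Gamma_+$ evenly over $n$ slots, and then rest for $n$ slots. Append the copies of $\Gamma_-$ or $\Gamma_+$ needed to make the total winding zero, counting $\Gamma_B$ and $\Gamma_T$. For an open dense set of $\omega\in W$, the island construction gives an open set $A_{n,N}\subset B$ on which

$$
\begin{aligned}
|\theta(\tau)|&\le C\,[1+N\min(\tau/n,1)] &&\text{for all }\tau\ge0,\\
|\theta(\tau)|&\ge N-C &&\text{for }k_0n\le\tau\le2k_0n .
\end{aligned}\tag{3}
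$$

The first bound holds for all time because the periodic orbit has zero winding. By part 3 of the Proposition, $C$ is independent of $n$ and $N$. For a residual set of $\omega\in W$, all the sets $A_{n,N}$ exist simultaneously.

Write $\zeta(q)=\sup_{i\ge1}(\lambda_iq-\mu_i)$, using supporting lines at the positive rationals. The hypotheses give $0<\lambda_i\le1$ and $\mu_i\ge0$. For $i,j\ge1$ and $n=2^j$, spread a mass proportional to $2^{-i}j^{-2}n^{-\mu_i}$ uniformly on $A_{n,\lceil n^{\lambda_i}\rceil}$.

On this set, (3) gives $|\theta(\tau)|\le C'\min(\tau,n)^{\lambda_i}$ for $\tau\ge1$. Since

$$n^{-\mu_i}\min(\tau,n)^{\lambda_iq}\le\min(\tau,n)^{\lambda_iq-\mu_i}\le\tau^{\zeta(q)},$$

summation gives $m_q(\tau)=O(\tau^{\zeta(q)})$.

For the lower bound, fix $i$ and keep only the term with $k_0n\le\tau<2k_0n$. For large $\tau$ it is at least a positive constant times $(\ln\tau)^{-2}\tau^{\lambda_iq-\mu_i}$. The spectrum is thus $\zeta$. Countably many neighbourhoods $W$ cover $(0,\omega_0)$. $\square$

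## Phase space and trajectories

At small $\omega$ the pendulum alternates between long flights and brief reversals. Each reversal is a scattering on resonance [15]. We reduce (2) to a recurrence for the turning points and use it to prove the Proposition. Below, $o(1)$ refers to $\omega\to0$ and is uniform in the number of flights. The symbol $\asymp$ means equality up to bounded positive factors.

**One reversal.** Freeze the torque at a value $F>0$ and set $\xi(x)=x+F^{-1}\cos x$. A solution at rest at $x$ obeys $\dot\theta^2=2F[\xi(\theta)-\xi(x)]$. Call $(x,F)$ *admissible* if $\xi'(x)>0$ and $\xi(\theta)>\xi(x)$ for all $\theta>x$. This is an open condition. The delay relative to uniformly accelerated motion is the analytic function

$$\Delta(x,F)=\frac1{\sqrt{2F}}\lim_{L\to\infty}\left[\int_x^L\frac{d\theta}{\sqrt{\xi(\theta)-\xi(x)}}-2\sqrt{L-\xi(x)}\right].$$

A subscript $\xi$ denotes differentiation with respect to $\xi(x)$, so $\Delta_\xi=\Delta_x/\xi'$.

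**Lemma 1.** *For $F\ge1/2$, the point $x=-\pi/2$ is admissible, and $\Delta_\xi>0$ and $\Delta_{\xi\xi}>0$ there. If also $F<1$, there is an admissible interval $[x_c,-\pi/2]$ such that $\Delta_x(x_c)=0<\Delta_{xx}(x_c)$ and $\Delta_x>0$ on $(x_c,-\pi/2]$.*

*Proof.* We have $\xi(-\pi/2)=-\pi/2$. Also $\xi(\theta)\ge\theta$ for $|\theta|\le\pi/2$, and $\xi(\theta)\ge\pi/2-2$ for larger $\theta$. This gives admissibility.

Let $\rho=\sum1/|\xi'|$ be the density of the image of $d\theta$ under $\xi$, on a half-line starting just left of $x$. It is smooth near $\xi=\xi(x)$, and

$$\sqrt{2F}\,\Delta=\int_0^\infty[\rho(\xi+r)-1]\,r^{-1/2}dr .$$

Differentiating, and moving the derivatives onto the kernel, gives

$$
\begin{aligned}
\sqrt{2F}\,\Delta_\xi&=\tfrac12\int_0^\infty[\rho(\xi+r)-\rho(\xi)]\,r^{-3/2}dr,\\
\sqrt{2F}\,\Delta_{\xi\xi}&=\tfrac34\int_0^\infty[\rho(\xi+r)-\rho(\xi)-r\rho'(\xi)]\,r^{-5/2}dr .
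\end{aligned}\tag{4}
$$

At $x=-\pi/2$ the function $|\xi'|$ is largest, so $\rho$ has its global minimum there. Both integrals are then positive.

For $F<1$, the interval $(-\pi-\arcsin F,\,-\pi/2]$ is admissible. On it $\rho=1/\xi'$ decreases, and

$$\rho''=\frac{3\xi''^2-\xi'\xi'''}{\xi'^5}=\frac{3-2\sin^2x-F\sin x}{F^2\xi'^5}>0 .$$

The tangent to $\rho$ at such a point lies below $\rho$ up to $-\pi/2$, and below $\min\rho$ afterwards. By (4), $\Delta_{\xi\xi}>0$ on the whole interval. Its left end is a saddle, where $\Delta\to+\infty$. The convex function $\Delta$ therefore has a nondegenerate interior minimum $x_c$. $\square$

**One flight.** A solution of $\ddot\theta=f(t)$ with minimum $X$ at time $S\in(0,\pi/\omega)$ has velocity $u$ and position $\theta$ given by

$$u=\int_S^tf(r)\,dr,\qquad\theta-X=\int_S^t(t-r)f(r)\,dr .\tag{5}$$

It stops at time $2\pi/\omega-S$, having risen by $\omega^{-2}\Phi(\omega S)$, where

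$$\Phi(\phi)=2\gamma[(\pi-\phi)\cos\phi+\sin\phi]>0,\qquad\Phi'(\phi)=-2\gamma(\pi-\phi)\sin\phi<0 .$$

For an integer *label* $\ell$, define $\phi_\ell$ by $\Phi(\phi_\ell)=2\pi\ell\omega^2$, and set

$$s_\ell=\phi_\ell/\omega,\qquad F_\ell=\gamma\sin\phi_\ell,\qquad b_\ell=\omega/|\Phi'(\phi_\ell)| .$$

**Lemma 2.** *Let $(x,F_\ell)$ and $(y,F_\ell)$ lie in a fixed compact admissible set. For small $\omega$, a solution of (2) starts from rest at $x$ at a time $T_\ell(x,y)$. It next comes to rest at $2\pi\ell-y$, at time $2\pi/\omega-T_\ell(y,x)$. The function $T_\ell$ is holomorphic for $x,y$ in complex neighbourhoods of fixed size, and there*

$$
\begin{aligned}
T_\ell&=s_\ell-\Delta(x,F_\ell)+o(1),\\
\partial_yT_\ell&=(1+o(1))\,b_\ell\,\xi'(y),\\
T_{\ell+1}-T_\ell&=-(1+o(1))\,2\pi b_\ell,\\
\omega^2\partial_\omega T_\ell&=2\Phi(\phi_\ell)/\Phi'(\phi_\ell)-\phi_\ell+o(1).
\end{aligned}\tag{6}
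$$

*Proof.* Along a solution with large $p=\dot\theta>0$, put $u^2=p^2-2\cos\theta$. Then $d(u^2/2)/d\theta=f(t)$ and $dt/d\theta=1/p$. The motion (5) obeys the same equations with $1/u$ in place of $1/p$. Define $S$ and $X$ from $(t,u,\theta)$ by (5). Then

$$\frac{dS}{d\theta}=\frac{f(t)}{f(S)}\Big(\frac1p-\frac1u\Big),\qquad
\frac{dX}{d\theta}=Q\,\Big(\frac1p-\frac1u\Big),\qquad Q=(t-S)f(t)-u .\tag{7}$$

Suppose $X$ is bounded and $f(S)$ is bounded away from zero. From a large $\theta=L$ up to three quarters of the rise, we have $|u|^2\asymp|t-S|^2\asymp\theta$, and

$$\frac1p-\frac1u=-\frac{\cos\theta}{u^3}+O(\theta^{-5/2}),\qquad Q=O(\omega\theta),\qquad\frac{d}{d\theta}\frac Q{u^3}=O(\omega\theta^{-3/2}).$$

Integrate the first equation in (7) directly, and the second by parts against $\cos\theta$. Both $S$ and $X$ change by $O(L^{-1/2})$. By continuation in $\theta$, this also justifies the assumed bounds. We call it the *tail estimate*.

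Keep $\theta$ real in this integration. The estimate then also holds for bounded complex changes of $S$ and $X$, and for complex changes of the frequency of size $\omega^2$. Indeed, these change the slow variables $\omega S$ and $\omega t$ by only $O(\omega)$.

Up to any fixed $L$, a solution starting from rest at $x$ at time $t_0=s_\ell+O(1)$ converges to the frozen solution as $\omega\to0$. The convergence is holomorphic in $(x,t_0)$. Let $\omega\to0$ and then $L\to\infty$. At any section between one and three quarters of the rise we obtain

$$S=t_0+\Delta(x,F_\ell)+o(1),\qquad X=\xi(x)+o(1).\tag{8}$$

By Cauchy's estimates, the errors have derivatives $o(1)$ in $(x,t_0)$ and $o(\omega^{-2})$ in $\omega$. We may thus regard $t_0$ and $X$ as functions of $(x,S)$.

Take two such half-flights, starting at $x$ and $y$, with the section $\theta=\pi\ell$. Reflect the second by $(\theta,t)\mapsto(2\pi\ell-\theta,\,2\pi/\omega-t)$. They join into one solution when they share the same $S$ and

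$$\omega^{-2}\Phi(\omega S)+X(x,S)+X(y,S)=2\pi\ell .$$

This equation has a unique solution $S=s_\ell+O(\omega)$ near $s_\ell$. Together with (8), this gives the first line of (6). Implicit differentiation gives the second and fourth.

For the third, increasing $\ell$ by one adds $2\pi$ to the right-hand side and moves the section by $\pi$. By (7), the move changes $S$ by $O(\omega^3)$ and $X$ by $O(\omega^2)$, which is negligible. $\square$

**Chains of flights.** By symmetry, Lemma 2 also describes flights to the left. Let the $n$th turning point, or *site*, occur at time $n\pi/\omega+t_n$ and position $(-1)^nx_n+2\pi M_n$. Here $M_{n+1}=M_n+(-1)^n\ell_n$. The flights form a solution of (2) when arrival and departure times agree:

$$E_n\equiv T_{\ell_{n-1}}(x_n,x_{n-1})+T_{\ell_n}(x_n,x_{n+1})-\pi/\omega=0 .\tag{9}$$

This recurrence is close to an anti-integrable limit in the sense of Aubry and Abramovici [16]. Write $\sigma_n=s_{\ell_n}$. Call site $n$ *regular* if

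$$\sigma_{n-1}+\sigma_n-\pi/\omega=2\Delta(\bar x_n,F_{\ell_n})\tag{10}$$

for some $(\bar x_n,F_{\ell_n})$ in a fixed compact admissible set on which $\Delta_x>0$.

At a regular site, (6) and Rouché's theorem solve (9) for $x_n=\bar x_n+o(1)$. The solution is holomorphic in $x_{n\pm1}$, with derivatives $O(\omega)$. By contraction in the supremum norm, every finite or infinite string of regular sites has a unique nearby solution for given end values. Changing an end value changes the solution $j$ sites away by $O((C\omega)^j)$.

The linearised recurrence is diagonally dominant, so on $\mathbb Z$ it has no nonzero bounded solution. Since $\partial_yT_\ell\neq0$, the pair $(x_n,x_{n+1})$ gives coordinates on the section $\dot\theta=0$. A constant regular sequence of labels therefore gives a hyperbolic periodic orbit, and its finite regular modifications give transverse homoclinic orbits.

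By Lemma 1, choose $\eta>0$ so that all pairs with $|x+\pi/2|\le2\eta$ and $1/2\le F\le\gamma$ are admissible and have $\Delta_\xi,\Delta_{\xi\xi}>0$. Then fix $\varepsilon>0$ sufficiently small in terms of $\eta$. A *schedule* is a sequence

$$\sigma_n^*=\frac\pi{2\omega}+(-1)^nc_n+\Delta(a_n,\gamma\cos\omega c_n),\tag{11}$$

where $|c_n-c_{n-1}|\le\varepsilon$, $\omega|c_n|\le\arccos(1/2\gamma)$ and $|a_n+\pi/2|\le\eta$. Labels *follow* the schedule if $|\sigma_n-\sigma_n^*|\le\varepsilon/10$. Such labels exist because the $s_\ell$ are spaced by $O(\omega)$. Their sites are regular, with

$$2\Delta(\bar x_n)=\Delta(a_{n-1})+\Delta(a_n)+O(\varepsilon).\tag{12}$$

Take $c_n=0$, $a_n=-\pi/2$ and the nearest constant label $\ell_*$. This defines the hyperbolic fixed point $O$. Its multipliers are positive, being squares of those of one flight. It has $t_n=\pi/2\omega$, so on the cylinder it is invariant under $(\theta,t)\mapsto(-\theta,-t)$. Changing one label by $\pm1$ gives $\Gamma_\pm$. This proves part 1.

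**Reaching the box.** Consider the solutions starting at $(\theta,\dot\theta)=(0,v)$, with $0<v<\delta$. We first show that they leave the well over a range of slow times $\phi=\omega t$.

For $\phi<\phi_c=\arcsin(1/\gamma)$, the potential $U=-\cos\theta-f\theta$ has a well with barrier $\theta_b=\pi-\arcsin f$. The energy relative to the barrier satisfies

$$h=\tfrac12\dot\theta^2+U(\theta)-U(\theta_b),\qquad\dot h=\dot f\,(\theta_b-\theta),\qquad\dot f\asymp\omega .\tag{13}$$

The *exit time* is the first time at which $\theta=\theta_b$. We work at slow times bounded away from $\phi_c$. Before exit, $h$ increases and is at most $o(1)$, since a fixed positive value would cause exit within a bounded time.

The area of the well decreases to zero at $\phi_c$. Let $\phi(v)$ be the slow time at which it equals the area $I(v)$ enclosed by the initial oscillation. Then $\phi(v)$ decreases with $v$ and tends to $\phi_c$ as $v\to0$. By averaging [15], up to any fixed slow time below $\phi(v)$ the solution stays in the well and conserves $I$ up to $o(1)$.

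Choose $0<v_1<v_2<\delta$ with $\gamma\sin\phi(v_2)>1/2$, and fix $\phi(v_1)<\phi'<\phi''<\phi_c$. We claim that some $v\in[v_1,v_2]$ exits before $\phi''$. Suppose none does.

Given a small $\kappa>0$, we have $h\ge-\kappa$ slightly before $\phi(v)$. While $h<0$, the bound $|U''|\le1$ gives $\theta_b-\theta\ge\sqrt{-2h}$. By (13), $h$ reaches zero within a further slow time $O(\sqrt\kappa)$, hence before $\phi'$.

Each passage through a minimum of $\theta(t)$ increases $h$ by at least $c\omega$. So only $O(\kappa/\omega)$ minima occur while $-\kappa\le h<0$. After a minimum with $h\ge0$, the solution would have $h\ge c\omega$ and would exit within time $O(\omega^{-1/2})$. No such minimum occurs up to $\phi'$, and in particular no minimum occurs at $\phi'$.

All the minima are nondegenerate. Their number before $\phi'$ is therefore continuous in $v$, and so constant on $[v_1,v_2]$. But $\kappa$ was arbitrary, so averaging shows that this number is

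$$\frac1\omega\left[\int_0^{\phi(v)}\frac{d\phi}{\Pi(I(v),\phi)}+o(1)\right],$$

where $\Pi$ is the frozen period. For $g=\sin\theta-F$ we have $5g''^2-3g'g'''=5\sin^2\theta+3\cos^2\theta>0$, and $gg''=-1\pm F<0$ where $g'=0$. By (C), the integral strictly decreases with $v$. This contradiction proves the claim.

Next,

$$-\ddot\theta_b=\omega^2(\gamma^2-1)\,f\,(1-f^2)^{-3/2}>0 .$$

Thus $d=\theta-\theta_b$ satisfies $\ddot d\ge c(\omega^2+d)$ for small $d\ge0$. The first crossing is consequently transverse, the exit time is continuous in $v$, and the solution clears the barrier in time $O(\ln(1/\omega))$.

Solutions with small fixed $v$ remain in the well beyond $\phi''$. Hence, on an interval of $v$, the slow exit time sweeps a small fixed interval starting at $\phi''$.

After exit these solutions reach $\theta=L$ with $u^2=2fL+O(1)$. By the tail estimate, at a common section near mid-flight they have $X=O(1)$, and $\omega S$ is the slow exit time plus $o(1)$. The continuous function $Y(v)=X+\omega^{-2}\Phi(\omega S)$ therefore varies by an amount of order $\omega^{-2}$.

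Choose $\ell_0$ and a subinterval of $v$ on which $2\pi\ell_0-Y$ sweeps $\xi([-\pi/2-\eta,-\pi/2+\eta])$. There $S=\sigma_0+O(\omega)$. Inverting (8) for the reflected half-flight shows that these solutions come to rest at site 1 with

$$t_1=\pi/\omega-\sigma_0+\Delta(x_1)+o(1).$$

Take a schedule with $a_n=-\pi/2$ and $\sigma_0^*=\sigma_0$, in which $c_n$ moves to zero. Choose labels that follow it and eventually equal $\ell_*$. Solving all sites $n\ge2$ gives an arc of $W^s(O)$ at site 1, of the form $t_1=\sigma_1-\Delta(x_1)+o(1)$.

The two expressions for $t_1$ differ by $2\Delta(x_1)-2\Delta(-\pi/2)+O(\varepsilon)$, which changes sign. So $W^s(O)$ crosses the line $\theta=0$ inside $B$.

Its mirror image in that line lies in $W^u(O)$. If the two analytic arcs coincided, their whole branches would coincide. This is impossible, because our stable arc contains a transverse homoclinic point, obtained by extending its labels regularly into the past.

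An arc that crosses a line meets its own mirror image to odd order, say $j$. If $j=1$, part 2 follows. Otherwise we use Conley's argument [17]. In suitable coordinates the arcs are $y=0$ and $y=x^j$. Iterate an unstable arc through a point of $\Gamma_+$ in Moser's normal form. This gives arcs of $W^u(O)$ of the form

$$y=x^j+e_k\psi_k(x),\qquad 0<e_k\to0,\qquad\psi_k\to\psi\text{ in }C^1,\qquad\psi(0)\neq0 .$$

They meet $y=0$ at $|x|\asymp e_k^{1/j}$, with slope $\asymp e_k^{1-1/j}\ne0$. For large $k$ these transverse intersections lie in $B$. This proves part 2.

**Dense tangencies.** We now let site 0 be critical and choose the past and future labels alternately. Alternate refinement is the idea behind Newhouse's gap lemma [18], and control of relative scales is central to the work of Moreira and Yoccoz [19]. Here we use the freedom in the labels to control both the relative scale and the displacement.

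Fix $\phi_*\in(0,\pi/2)$ with $\phi_*/\pi$ irrational and $F_*=\gamma\sin\phi_*\in(1/2,1)$. Let $x_c$ be the point of Lemma 1 for $F_*$. We shall choose a large constant $R$, and only afterwards $\omega_0$. Below, $C_0$ and the constants in $\asymp$ are independent of $R$.

Fix any $\omega=\omega_1\in W$. For $-2\le n\le1$ use (11) with $c_n=(\phi_*-\pi/2)/\omega$ and the exceptional values

$$a_{-2}=-\pi/2,\qquad a_{-1}=a_0=x_c,\qquad a_1=x_c+1/R .\tag{14}$$

Then $\Delta_\xi\asymp1/R$ at site 1, while $\Delta_\xi\asymp1$ at every other nonzero site.

*Step 1: the two scales.* Consider a block of sites from $-k$ to $k'\in\{k,k+1\}$, with end values $y=x_{-k}$ and $z=x_{k'}$. Assume that all interior sites other than 0 are regular, and that $\sigma_{-1}$ and $\sigma_0$ equal their scheduled values up to $o(1)$. Solve the regular sites and substitute in $E_0$. The result is

$$\mathcal E(x_0;y,z)=2\Delta(x_c,F_*)-2\Delta(x_0,F_*)+o(1).$$

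It has a unique nondegenerate maximum near $x_c$. Call the maximum value $D(y,z)$. There are positive numbers $\alpha_n,\beta_n$ such that, uniformly in the end values,

$$\partial_yD=(1+o(1))\,\alpha_k\,\xi'(y),\qquad\partial_zD=(1+o(1))\,\beta_{k'}\,\xi'(z).\tag{15}$$

They satisfy $\alpha_1=b_{\ell_{-1}}$, $\beta_1=b_{\ell_0}$ and

$$\frac{\alpha_{n+1}}{\alpha_n}=\frac{(1+o(1))\,b_{\ell_{-n-1}}}{2\Delta_\xi(\bar x_{-n})},\qquad
\frac{\beta_{n+1}}{\beta_n}=\frac{(1+o(1))\,b_{\ell_n}}{2\Delta_\xi(\bar x_n)} .\tag{16}$$

To see this, write $\partial_zD=\partial_{x_1}E_0\prod_{n=1}^{k'-1}g_n$, where $g_n=\partial x_n/\partial x_{n+1}$ at fixed $x_0$. By (6) and (9),

$$g_n=(1+o(1))\,\frac{b_{\ell_n}\xi'(x_{n+1})}{2\Delta_x(\bar x_n)} .$$

This holds on complex neighbourhoods, so $\ln g_n$ is uniformly Lipschitz in $(x_0,x_{n+1})$. When the end values change, or the block is extended, the maximiser $x_0$ moves by $O((C\omega)^k)$. Each $x_n$ with $0<n<k'$ then moves by $O((C\omega)^{k'-n}+(C\omega)^k)$.

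The sum of these bounds over $n$ is $o(1)$. All factors but the last therefore have a product that is constant up to $1+o(1)$. This gives (15) and (16) on the right, and the left side is identical.

*Step 2: starting.* The *target* of a site is the solution of (10) when its outer flight is given the scheduled value $\sigma^*$. For the first targets $y_*$ and $z_*$, of sites $-1$ and $1$, use the scheduled values for both adjacent flights.

Choose $\ell_{-1}$ nearest to its schedule. By (6), we can then choose $\ell_0$ so that $D(y_*,z_*)=O(\omega)$. Adding bounded integers $i,j$ to these labels changes $D$ by

$$-2\pi(i\,b_{\ell_{-1}}+j\,b_{\ell_0})+o(\omega).$$

The ratio $b_{\ell_0}/b_{\ell_{-1}}$ tends to the irrational number $\phi_*/(\pi-\phi_*)$. By Kronecker's theorem, bounded adjustments bring $|D|$ below any prescribed multiple of $\omega$. We can thus arrange $D(y_*,z_*)=o(\omega)$, with $\sigma_{-1}$ and $\sigma_0$ still within $o(1)$ of the schedule. By (15), $D(y_*,z_0)=0$ for some $z_0=z_*+o(1)$.

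*Step 3: extending.* Suppose the block $[-k,k]$ has $D(y_*,z_0)=0$, where $y_*$ is the target of site $-k$ and $z_0$ is near the target of site $k$.

Choose $\ell_k$ to place $x_k$ as near as possible to $z_0$. By (6), the spacing of the available positions is at most $C_0b_{\ell_k}/\Delta_x(z_0)$. So is the variation of $x_k$ with $x_0$ and the new end value. By (15) and (16), the extended block satisfies

$$|D(y_*,z)|\le C_0\beta_{k+1}\qquad\text{for all end values }z .$$

Let $z_*$ now be the target of site $k+1$. Then $D(y_0,z_*)=0$ for some $y_0$ with $|y_0-y_*|\le C_0\beta_{k+1}/\alpha_k$. Choose $\ell_{-k-1}$ in the same way to place $x_{-k}$ near $y_0$. This gives $|D(y,z_*)|\le C_0\alpha_{k+1}$ for all new end values $y$.

With $y$ at its next target, $D$ therefore vanishes within $C_0\alpha_{k+1}/\beta_{k+1}$ of $z_*$. As long as

$$\beta_k/\alpha_k\asymp R\qquad(k\ge2),\tag{17}$$

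the targets are missed by at most $C_0R\omega$ on the left and $C_0/R+o(1)$ on the right. For $R$ large and then $\omega$ small, (10) shows that the new labels follow the schedule. The step can then be repeated. Relation (17) holds at $k=2$ by (14) and (16).

*Step 4: choosing the schedule.* For $j\ge1$, group the flights into pairs $(2j,2j+1)$ on the right and $(-2j-1,-2j-2)$ on the left. Keep $a$ and $c$ constant on each pair. Put $r_j=\beta_{2j}/\alpha_{2j}$.

If $r_{j-1}>R$, take $a=-\pi/2+\eta$ on the $j$th right pair and $a=-\pi/2-\eta$ on the $j$th left pair. Otherwise exchange the two values. For $j=1$ either choice will do.

Move $c$ to zero in steps of size $\varepsilon/2$, the last possibly shorter, identically on both sides. Thereafter take $c=\pm\varepsilon/2$. On each side choose the sign so that the $j$th pair opposes the winding accumulated through pair $j-2$. These rules use only quantities already known when Step 3 needs the targets.

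The two flights of a pair have phases $\phi_\ell=\pi/2\pm\omega c+o(1)$. The factors $b_\ell$ from the two sides therefore cancel in (16), leaving

$$\frac{r_{j+1}}{r_j}=(1+o(1))\,\frac{\Delta_\xi(\bar x_{-2j})\,\Delta_\xi(\bar x_{-2j-1})}{\Delta_\xi(\bar x_{2j})\,\Delta_\xi(\bar x_{2j+1})} .$$

By (12), sites $\pm(2j+1)$ lie within $O(\varepsilon)$ of their values of $a$. For $j\ge2$ the same holds for sites $\pm2j$, unless the values have just been exchanged. In that case these two sites lie within $O(\varepsilon)$ of each other.

Since $\Delta_{\xi\xi}>0$, for $j\geq2$ we get $r_{j+1}<r_j$ if $r_{j-1}>R$, and $r_{j+1}>r_j$ otherwise. Also $r_{j+1}/r_j\asymp1$ for all $j\ge1$. Hence $r_j\asymp R$, and (16) gives the same bound at odd indices. This proves (17) and closes the induction.

The passage of $c$ to zero takes $O(1/\omega)$ flights, each of length $O(\omega^{-2})$. Afterwards the even and odd values of $\sigma$ in a pair differ by $2c$, with error at most $\varepsilon/5$. The winding of the pair thus has the chosen sign and has size $O(1/\omega)$. Consequently

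$$\sup_n|M_n-M_0|=O(\omega^{-3}).\tag{18}$$

*Step 5: unfolding.* For large even $k$, keep $\ell_{-k},\dots,\ell_{k-1}$ and replace all other labels by $\ell_*$. Every nonzero site is regular. This remains true for $|\omega-\omega_1|\le\omega_1^3$, because each $\sigma_n$ changes by only $O(\omega)$.

Solve these sites for given $x_0=x$. In the section at site 0 we obtain arcs

$$W^s(O):\ t=T_{\ell_0}(x,x_1(x)),\qquad W^u(O):\ t=\pi/\omega-T_{\ell_{-1}}(x,x_{-1}(x)).$$

Their difference is $E_0$, which has a nondegenerate maximum $D_k(\omega)$ near $x_c$. At $\omega_1$ the function $D$ of the block has a zero, and the end values affect $\mathcal E$ by $O((C\omega_1)^k)$. Hence $D_k(\omega_1)\to0$ as $k\to\infty$.

By (6) and diagonal dominance, $\partial_\omega x_{\pm1}=O(\omega^{-2})$, uniformly in $k$. These variables enter $E_0$ with coefficients $O(\omega)$. Therefore

$$\omega^2D_k'(\omega)=\frac{2\Phi(\phi_*)}{\Phi'(\phi_*)}+\frac{2\Phi(\pi-\phi_*)}{\Phi'(\pi-\phi_*)}+o(1),$$

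which is negative and bounded away from zero.

It follows that $D_k$ vanishes at frequencies tending to $\omega_1$. At each of them the two arcs have a quadratic tangency, unfolded with nonzero speed. By (18), the range of $\theta$ on the tangent orbit is bounded uniformly in $k$ and over $W$. Since $\omega_1\in W$ was arbitrary, part 3 follows, and the Proposition is proved. $\square$

## Conclusions

For $\gamma>1$ and generic small $\omega$, we have found the limiting exponents of the uniform ensemble and all positive spectra of absolutely continuous ensembles in the box. This covers the amplitude and box of ref. [4]. Strong anomalous diffusion does occur in (2), but its spectrum depends on the initial density. For the uniform density, the suggested extension of the result of [4] to all chaotic parameter values fails in the infinite-time limit, because running islands make every moment ballistic.

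The results have definite limits. We have not estimated $\omega_0$, and we make no claim about the particular frequencies $0.1$ and $0.8$. An open dense set need not have large measure. The constants $C_q$ may be extremely small, so Theorem 1 is compatible with the finite-time observations of [4]. The densities of Theorem 2 are built on islands for the purpose and need not be bounded. We have not determined the spectrum of an ensemble confined to a chaotic ergodic component of positive area, if one exists.
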